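# Optimal Multiple Scale Graphs for Greedy Routing on a Ring

Claude

*Autonomous unpublished manuscript*

**Shortcuts at many length scales make distances in a ring logarithmic and allow short paths to be found locally. We determine how well this can be done. Give each vertex of an $n$-cycle at most $k$ directed shortcuts, and let $\lambda$ be the positive root of $\lambda^2=(k+1)\lambda+k$. The least possible worst-case length of a greedy route is $\log_\lambda n+\gamma\ln\ln n+O(\ln\ln\ln n)$, where $\gamma=1/\ln\lambda+1/\ln(\lambda/2)$. The first term cannot be beaten even by shortest paths, and it is less than a third of the best previous bound for greedy routing, due to Abraham, Malkhi and Manku. We also construct networks in which every greedy route between vertices at ring distance $d$ has at most $(1+\varepsilon)\log_\lambda d+O(\ln(1/\varepsilon))$ steps, and show that the additive term has the right order.**

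## 1 Introduction

Kasturirangan [1] attributed the small-world effect of Watts and Strogatz [2] to edges of many lengths. He added about $n$ edges, spread over the scales $s^i$, to a ring lattice of degree about $\log n$. He derived the bound $2s\log_s d$ on the new distance between vertices at distance $d$, and proposed a local rule for finding short paths. We ask for the best bound of this kind on a plain cycle.

**Definition 1.** Let $d(u,v)$ be the distance on the cycle $\mathbb Z_n$. In a *$k$-network*, each vertex has edges to its two ring neighbours and at most $k$ further outgoing edges, called *shortcuts*. A *greedy route* to $t$ always moves to an out-neighbour that minimizes $d(\cdot,t)$.

There are two natural questions.

(1) How short can the longest greedy route be?

(2) Can one network be nearly as efficient at every distance?

Three lines of earlier work bear on them.

(A) **Random shortcuts.** Kleinberg's distribution [3] gives routes of expected length $O(\log^2 n)$ for fixed $k$. No common length distribution gives a better order on the ring [4].

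(B) **The same shortcuts at every vertex.** Chord and its variants have logarithmic routes, but logarithmic degree [5–7].

(C) **Shortcuts that depend on a level.** Building on Viceroy [8], Abraham, Malkhi and Manku constructed Papillon [9]. For even out-degree $\Delta\ge4$ and $n=m(\Delta-1)^m$, its longest greedy route has $3m-2=(3-o(1))\log_{\Delta-1}n$ steps. This is the best earlier bound we know of. They left open the extremal problem of finding the largest network with given degree and route length.

We answer both questions. The idea of repeating the levels of a search structure around the ring comes from [8, 9]. Section 2 states the results, Section 3 gives the construction, and Section 4 proves the upper and lower bounds. Three auxiliary arguments are in the appendix.

## 2 Multiple scale networks and their optimal route lengths

### 2.1 The counting bound

Fix $k\ge1$. The letters $C,c$ denote positive constants that depend only on $k$. Put
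$$\lambda=\frac{k+1+\sqrt{(k+1)^2+4k}}{2},\qquad \gamma=\frac1{\ln\lambda}+\frac1{\ln(\lambda/2)} .$$

**Lemma 1.** In a $k$-network, at most $C\lambda^m$ vertices can be reached from a given vertex in $m$ steps.

*Proof.* A shortest path never reverses the ring step it has just taken. So a shortcut can be followed by $k$ shortcuts or two ring steps, and a ring step by $k$ shortcuts or one ring step. The matrix $\begin{pmatrix}k&2\\k&1\end{pmatrix}$ has largest eigenvalue $\lambda$. ∎

### 2.2 The two theorems

Let $G_k(n)$ be the minimum, over all $k$-networks on $n$ vertices, of the length of the longest greedy route. Our upper bounds hold however ties are broken. Our lower bounds hold even if ties are broken as favourably as possible.

**Theorem 1.** For large $n$,
$$\log_\lambda n+\gamma\ln\ln n-C\ \le\ G_k(n)\ \le\ \log_\lambda n+\gamma\ln\ln n+C\ln\ln\ln n .$$

**Theorem 2.** For $0<\varepsilon\le1/2$ and every $n$, there is a $k$-network in which every greedy route between vertices at distance $d\ge1$ has at most
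$$(1+\varepsilon)\log_\lambda d+C\ln(1/\varepsilon)$$
steps. Conversely, if a $k$-network achieves $(1+\varepsilon)\log_\lambda d+A$ for all pairs, then $A\ge c\ln\min\{1/\varepsilon,\ln n\}-C$.

Taking $\varepsilon=1/\ln n$ gives $\log_\lambda d+O(\ln\ln n)$ at all distances at once. Both constructions have in-degrees $(\ln n)^{O(1)}$.

For $k=1$ we have $\lambda=1+\sqrt2$, and the leading term is $0.786\ldots\log_2 d$. The bound in [1] is at least $3.76\log_2d$ for every $s$. At out-degree four, our leading term is about $0.546\log_2n$, against about $1.893\log_2 n$ for Papillon. At every out-degree $\Delta=k+2$ we have $\lambda>\Delta-1$, so the gain is more than a factor of three.

## 3 Graph architectures

The *length* of a shortcut is the ring distance between its ends. A target is *ahead* in a given direction if that direction is a shortest way round to it.

Fix $0<\eta\le1/20$ and put $\mu=(1-\eta)\lambda>2.29$. Let $p,q$ be the least integers with $(2/\mu)^p\le\eta/2$ and $\mu^{-q}\le\eta/2$. Then
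$$q\le p,\qquad p+q\le\gamma\ln(1/\eta)+C. \tag{1}$$
Fix an integer unit of length $S\ge10p+100$, and assume that $n/S$ exceeds a large constant. For constants $C_1,\kappa,K$, chosen in this order, put
$$e_m=C_1(m+2)^{10},\qquad \beta_m=K\mu^m/(m+2)^\kappa,\qquad r_j=5\lambda K2^j .$$
Take $K$ so large that, for all $m\ge2$,
$$(2k+1)(m+1)e_m\le\beta_m,\qquad 4e_m\le\min\{\beta_{m-1},\beta_{m-2}\}. \tag{2}$$

### 3.1 Gates and arms

A *gate* consists of seven consecutive vertices. Its centre and its two ends have no shortcuts. The other four vertices each have one shortcut pointing away from the centre:

- The two next to the centre have *root shortcuts*, of length $(r_0\pm C)S$, to the centre of a root station (Section 3.2).
- The remaining two have *hops* to the centre of the next gate on their side.

An *arm* is a string of consecutive vertices pointing left or right. It has a label $(m,a,b)$, with *level* $m\ge0$ and counters $0\le a\le p$ and $-1\le b\le q$. It also has a *reach* $\rho$, defined recursively.

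The arm is *terminal* if $m\le1$, $a\le0$ or $b\le0$. A terminal arm is just a gate. Its reach is $\beta_m+K\mu^m$ if $m\le1$, and $\beta_m$ otherwise.

For a non-terminal arm, put $s_i=2$ for odd $i$ and $s_i=1$ for even $i$, and define
$$Y_0=(m-1,a-1,q),\qquad Y_i=(m-s_i,p,q)\ \ (0<i<k),\qquad Y_k=(m-s_k,p,b-s_k).$$
The arm consists of one vertex, its *head*, followed by $Y_0$. Thus every arm is a string of at most $p$ heads followed by a gate.

The $i$-th shortcut of the head leads to a *block*. This consists of a copy of $Y_{i-1}$ pointing back and a copy of $Y_i$ pointing forward, with their first vertices adjacent. One of the two has level $m-1$ and the other has level $m-2$. The shortcut lands on the first vertex of the one with level $m-1$. It points in the direction of the arm and has length within $e_mS$ of $x_iS$, where
$$x_0=0,\qquad x_i=x_{i-1}+2\rho(Y_{i-1})-2e_m,\qquad \rho(m,a,b)=x_k+\rho(Y_k)-e_m. \tag{3}$$

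**Lemma 2.** $\rho(m,a,b)\ge\beta_m+K\mu^m\max\{0,\,1-(2/\mu)^a-\mu^{-b}\}$. In particular, $\rho(m,p,q)\ge K\mu^m/2$.

*Proof.* This is immediate for terminal arms. Otherwise use induction and
$$\rho=2\rho(Y_0)+\dots+2\rho(Y_{k-1})+\rho(Y_k)-(2k+1)e_m .$$
Counted with multiplicity, $k+1$ terms have level $m-1$ and $k$ have level $m-2$. Moreover $(k+1)/\mu+k/\mu^2\ge1/(1-\eta)$.

The $\beta$-terms therefore sum to at least $(1+\frac1{m+1})\beta_m$, which by (2) pays for $(2k+1)e_m$. The other terms are non-negative, and sum to at least
$$K\mu^m\Big[(1-\eta)\Big(\frac{k+1}\mu+\frac k{\mu^2}\Big)-\frac2\mu\Big(\frac2\mu\Big)^{a-1}-\mu^{-s_k}\mu^{s_k-b}\Big]\ge K\mu^m\big[1-(2/\mu)^a-\mu^{-b}\big].\qquad∎$$

By (2) and (3), the shortcuts of a head increase in length with $i$. Their lengths lie between $\beta_{m-1}S$ and $\rho S$.

Let $M$ be the largest level such that all arms of level at most $M$ have reach at most $n/(8S)$. We use only these arms. Lemma 2 gives $M\le\log_\mu(n/S)$. Their largest reach $\rho^*$ is at least $n/(8(2k+1)S)$, because an arm of level $M+1$ has reach at most $(2k+1)\rho^*$.

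### 3.2 Stations

Stations search for the scale of the target. Let $J$ be the largest integer with $4r_J\le\rho^*$. Section 7.1 gives a binary tree on $\{0,\dots,J\}$, rooted at $0$, with two properties. The subtree of each node $j$ is an interval $[j,\bar j]$. The depth of $j$ satisfies
$$h(j)\le3+2\log_2(1+\min\{j,J-j\}). \tag{4}$$
Below $J$, attach a path of $\lceil n/(r_JS)\rceil\le C$ further nodes $J+1,J+2,\dots$, and for these redefine $r_j=r_J$. The path from $0$ to the last node is the *spine*. For the last node put $\bar j=j$.

Let $Z_j$ be an arm of least level among those with reach at least $2r_j$. By Lemma 2,
$$\operatorname{level}(Z_j)\le\log_\mu(r_j/K)+3. \tag{5}$$

A *station* of index $j$ has a centre without shortcuts. On each side come three test vertices and then a copy of $Z_j$ pointing outward. In outward order, the test vertices carry the following outward shortcuts, one each.

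- An *abort* to a gate centre, of length $(3r_{\bar j}\pm2)S$. It is present only if $j$ is off the spine or is its last node.
- For each child $i$ of $j$, larger child first, a shortcut of length $(1\pm0.1)r_iS$ to the centre of a station of index $i$.

Stations of index $0$ are the root stations.

### 3.3 Placing the pieces on the ring

Choose $\lfloor n/S\rfloor$ *sites*, with consecutive spacings between $S$ and $2S$. Each site hosts one block or station, with its landing vertex or centre at the site. A block may consist of just two gates. Section 7.2 assigns them to sites so that all the required lengths can be met. Every shortcut has length at most $n/8$.

The hosted objects are disjoint and are separated by *gaps* of at most $2S$ vertices. A vertex in a gap may have shortcuts into that gap or to the two gate ends that bound it. We use two parameters:

- $L\ge p$ bounds the number of consecutive steps a route spends in a gap that contains its target.
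- $E$ bounds the same number for a gap that does not contain its target.

If the gaps have no shortcuts, we may take $L=E=2S$.

## 4 A theoretical analysis of multiple scale networks

### 4.1 Routes in the architecture

Write $y$ for the current distance to the target $t$. We use two elementary facts.

- **(F1)** Each greedy step decreases $y$. So the route ends within $y$ steps and uses only shortcuts of length at most $2y$.
- **(F2)** Suppose a vertex has a single shortcut, of length $\delta$, pointing towards $t$. It is taken only if $y\ge\delta/2$, and refused only if $y\le(\delta+1)/2$.

A route is *in range* of an arm if it stands at the arm's first vertex and $t$ is there or ahead, with $y\le\rho S$. In all statements below, the route may also end earlier than described. In Lemmas 3–5, $C$ does not depend on $\kappa$ or $K$, while $C_0$ may.

**Lemma 3.** From a gate centre, a route either takes a root shortcut within $C$ steps or ends within $C_0+L$ steps.

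*Proof.* If the first root shortcut is refused, then $y\le(r_0/2+C)S$. The route proceeds by hops, each costing three steps. Two consecutive hops that do not pass $t$ gain at least $S/2$. So after $C$ hops, $y$ is too small for any root shortcut to be taken.

A hop that passes $t$ is the last one, since a hop back would increase $y$. Hence some hop is refused after $O(r_0)$ steps. At that point $t$ lies at most halfway to the next gate centre, up to $C$ vertices.

If that gate belongs to the same block or station, then $y\le p+C$ and (F1) applies. Otherwise, after $C$ more steps, all vertices within distance $y$ of $t$ lie in one gap. At most $L$ steps then remain. ∎

**Lemma 4.** From a station centre, a route either aborts within $C$ steps, or descends the tree to some $j^*$ and is in range of $Z_{j^*}$ within $4h(j^*)+4$ steps. From a root station it never aborts.

*Proof.* Each station costs at most four steps. Taking the shortcut to a child $i$ replaces $y$ by at most $\max\{y-0.9r_iS,\ 0.55r_iS\}$. Refusing it implies $y\le0.56r_iS$.

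Suppose the route refuses the abort at a node $j$ off the spine, so that $y\le(1.5r_{\bar j}+2)S$. If it then moves to the child $i$ with $\bar i=\bar j$, it arrives with $y<(1.5r_{\bar i}-1)S$.

Suppose instead that it moves to the smaller child $i$ of any node with two children. It has then refused the shortcut to $\bar i+1$, so $y\le1.12r_{\bar i}S$.

In both cases it refuses the abort at $i$. A route that traverses the whole added path arrives at the last node with $y\le0.55r_JS$, and refuses that abort too. So an abort can occur only at the first station, or within $C$ steps of a start on the added path.

At the final station $j^*$, all shortcuts are refused. If $j^*$ has a child, then $j^*+1$ is one, so $y\le1.12r_{j^*}S$. Otherwise the refused abort gives $y\le(1.5r_{j^*}+2)S$. In either case $y\le2r_{j^*}S$. ∎

**Lemma 5.** If $\kappa$ is large, a route in range of an arm of level $m$ ends within $m+C_0+L$ steps.

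*Proof.* Use induction on $m$, after increasing $C_0$ by three.

First let the arm be non-terminal. Let $v_0$ be the vertex after the head, and let $v_1,\dots,v_k$ be the ends of its shortcuts. By (3), $v_{i-1}$ and $v_i$ are at most $2\rho(Y_{i-1})S$ apart. Also $t$ is at most $\rho(Y_k)S$ beyond $v_k$.

The route moves to a nearest $v_i$. So $t$ is within the reach of the arm that points from there towards $t$. If that arm has level $m-1$, the route is in range of it after one step. If it has level $m-2$, the shortcuts of $v_i$ point away from $t$, and the route is in range after two steps. Induction applies in both cases.

Now let the arm be terminal. The route reaches the gate centre in three steps, and Lemma 3 finishes the proof unless a root shortcut is taken. This cannot happen for $m\le1$, where $y\le0.4r_0S$.

For $m\ge2$, apply Lemma 4. By (F1), $r_{j^*}\le3\beta_m$. Then (4) and (5) give
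$$h(j^*)\le C\ln(m+2),\qquad \operatorname{level}(Z_{j^*})\le m-\kappa\log_\mu(m+2)+5 .$$
For large $\kappa$, the steps spent reaching $Z_{j^*}$ and its level add up to less than $m$. Induction applies again. ∎

**Lemma 6.** Every route either ends within $3L+C$ steps, or within $\max\{p+q,E\}+C$ steps does one of the following: reaches a gate centre, takes a shortcut to a station centre, or comes in range of an arm.

*Proof.* *At a head, with $t$ ahead but out of range.* The route takes the $k$-th shortcut, and $t$ is still ahead. If $k$ is even, it is now at the first vertex of $Y_k$.

If $k$ is odd, the shortcuts of the landing vertex point back. By (2) and (3), they end on the arc just jumped. The function $d(\cdot,t)$ is concave on that arc, so none of them helps, and a ring step leads to the first vertex of $Y_k$.

In both cases the counter $b$ falls by the number of steps taken. So within $q+1$ steps the route is in range or enters a terminal arm. In the latter case it reaches the gate centre or takes a shortcut of the gate.

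*At a head, with $t$ behind.* The route walks back along the arm. Within $p+C$ steps it takes a shortcut of a station or enters the opposite arm with $t$ ahead.

The only exception is that a head's shortcut may help by crossing the point antipodal to $t$. Then the $k$-th shortcut is the best one, and $t$ is ahead of its landing vertex. The preceding argument continues from there.

*In a gap.* If the gap contains $t$, each bounding gate end is visited at most once, and from it the route steps back into the gap. The route then ends within $3L+C$ steps. Otherwise it reaches a gate end within $E+1$ steps. It then reaches the centre or takes a shortcut of the gate.

From any other vertex, one of these situations or one of the stated outcomes arises within $C$ steps. ∎

**Proposition 7.** Consider a greedy route between vertices at distance $d$.

(a) It has at most $\max\big\{3L,\ \max\{p+q,E\}+\log_\mu(n/S)+L\big\}+C$ steps.

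(b) It has at most $\log_\mu d+C\ln(2+\ln d)+C(L+E)$ steps.

(c) It comes within $n/8$ of its target in $C(L+E+\ln\ln n)$ steps.

*Proof.* Apply Lemma 6. Unless the route ends or comes in range, apply Lemmas 3 and 4. Then either the second alternative of Lemma 3 holds, or the route comes in range of some $Z_{j^*}$ after $4h(j^*)+C$ more steps. Finish with Lemma 5.

For (a), every arm has level at most $\log_\mu(n/S)$. Put $g=\max\{J-j^*,0\}$. By (4) and (5),
$$4h(j^*)+\operatorname{level}(Z_{j^*})\le 8\log_2(1+g)+\log_\mu(n/S)-g\log_\mu2+C\le\log_\mu(n/S)+C .$$

For (b), the station $j^*$ was reached by a shortcut, so $r_{j^*}\le3d/S$. Now use (4) and (5).

It remains to treat a route that comes in range directly in Lemma 6. It follows the arm for at most $p$ ring steps, staying in range, until it reaches the gate or takes a shortcut of a head. At the gate, argue as above. If a head of level $m$ takes a shortcut, then $\beta_{m-1}\le2d$ by (F1). Hence $m\le\log_\mu d+C\ln(2+\ln d)$, and Lemma 5 applies at that head.

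For (c), note that $y\le n/8$ whenever the route is in range or has refused a root shortcut. Also $h(j^*)\le C\ln\ln n$. ∎

### 4.2 Deriving the upper bounds

*Upper bound in Theorem 2.* We may assume $\varepsilon\ge1/\ln n$. Take $\eta=c\varepsilon$ and $S=10p+100=O(\ln(1/\varepsilon))$, and put no shortcuts in the gaps. If $n\le CS$, the bare ring suffices. Otherwise use Proposition 7(b), together with
$$\log_\mu d\le(1+C\eta)\log_\lambda d,\qquad \ln(2+\ln d)\le\eta\ln d+\ln(1/\eta)+C.\qquad∎$$

For Theorem 1 we fill the gaps with a small copy of this network. The next lemma is proved in Section 7.3.

**Lemma 8.** Let $N\in\{40S,40S+1\}$ have the same parity as $n$. Let $H$ be a $k$-network on $N$ vertices whose shortcuts have length at most $N/8$. Suppose its greedy routes have at most $T_H$ steps, and come within $N/8$ of their targets in $\tau$ steps. Then the gaps can be filled so that $L\le\max\{p,T_H+1\}$ and $E\le2\tau+C$.

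*Upper bound in Theorem 1.* Take $\eta=1/\ln n$ and $S=\lceil\lambda^p\rceil$, so that $S=(\ln n)^{O(1)}$. Let $H$ be the network of Theorem 2 with $\varepsilon=1/\ln N$. Then $T_H\le p+C\ln\ln\ln n$, and Proposition 7(c) gives $\tau\le C\ln\ln\ln n$.

Since $\log_\mu(n/S)\le\log_\lambda n-p+C$, Proposition 7(a) bounds every route by
$$\log_\lambda n+p+q+C\ln\ln\ln n .$$
Now use (1). ∎

In both constructions, every shortcut lands within $(\ln n)^{O(1)}$ of one of $(\ln n)^{O(1)}$ fixed offsets from its tail. This gives the stated bound on in-degrees.

### 4.3 Deriving the lower bounds

Now consider an arbitrary $k$-network with $n$ large, and put $D=\lfloor n/20\rfloor$. Discard loops and shortcuts of length one. Every remaining shortcut points left or right; one of length exactly $n/2$ counts as pointing right.

A *sprint* always moves to the farthest out-neighbour on a given side. Its *extent* is the sum of the lengths of its steps.

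A vertex $v$ *serves* an interval $I$ in $m$ steps if every point of $I$ is within $D$ of $v$ and has a greedy route from $v$ of at most $m$ steps. The *cell* of an out-neighbour $x$ consists of the points of $I$ for which $x$ is the unique nearest out-neighbour of $v$. Cells are intervals, and they cover all but $C$ points of $I$. Each $x$ serves its cell in $m-1$ steps.

**Proposition 9.** Let $p,q\ge1$ be integers. Suppose every vertex $v$ satisfies at least one of the following.

(A) The left sprint of $q$ steps from $v$ has extent greater than $D$.

(B) One of $v+1,\dots,v+p$ has a shortcut pointing left.

Put $\theta=\min\{(2/\lambda)^p,\lambda^{-q}\}$, $\eta=c_0\theta$ and $\mu=(1-\eta)\lambda$, for a small constant $c_0$. Then every interval served in $m$ steps has at most $C\mu^m$ points.

*Proof.* Let $B$ be a large constant. The *size* of an interval served in $m$ steps is $|I|/(B\mu^m)$. Put $\sigma=(\mu-1-\eta)/k$. The equation for $\lambda$ gives
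$$\frac{1+k\sigma+\eta}{\mu}=1,\qquad \sigma=1+\frac1\mu+O(\eta),\qquad \frac{2+k\sigma}{\mu}=\sigma+O(\eta).$$
The constants in $O(\eta)$, and the constants $c$ in this proof, do not depend on $c_0$.

We prove by induction on $m$ that the size is at most $\sigma$, and at most $1$ if $I$ lies on one side of $v$. For $m\le m_0=p+q+3+\log_\mu(1/\eta)$, this follows from Lemma 1 when $B$ is large, because $\eta m_0$ is bounded.

Let $m>m_0$. All step counts used below are at least $\log_\mu(1/\eta)$. So for large $B$, a bounded number of stray points has size at most $\eta/\mu$.

Suppose an interval lies on a side where its server has $j$ shortcuts. The cell of the ring neighbour is one-sided, apart from one point. The size of the interval is therefore at most
$$\frac{1+j\sigma+\eta}{\mu}\le1. \tag{6}$$
This proves the one-sided claim. Define the *slack* of such an interval as $(1+j\sigma)/\mu$ minus its size. The slack is at least $-\eta$.

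Splitting an arbitrary interval at its server into two parts, possibly empty, gives
$$\text{size}\le\sigma-\text{left slack}-\text{right slack}+O(\eta). \tag{7}$$
It suffices to show that, when $v\in I$, one of the two slacks is at least $c\theta-O(\eta)$. A small $c_0$ then completes the induction.

*Case (A).* Let $v=v_0,v_1,\dots,v_q$ be the sprint. Let $I_h$ be the part of $I$ to the left of $v_h$. It is served by $v_h$ in $m-h$ steps; call its slack $\Delta_h$. Since $I_q$ is empty, $\Delta_q\ge1/\mu$. We claim that
$$\Delta_h\ge\Delta_{h+1}/\mu-O(\eta).$$

If $v_h$ has no left shortcut, then $I_h$ is $I_{h+1}$ plus at most one point, and $I_{h+1}$ has size at most $1-\Delta_{h+1}$. Otherwise, (7) bounds the size of the cell of $v_{h+1}$ by $\sigma-\Delta_{h+1}+O(\eta)$. Bounding the other cells as in (6) proves the claim.

Hence $\Delta_0\ge\mu^{-q-1}-O(\eta)\ge c\theta-O(\eta)$.

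*Case (B).* Let $I_0$ be the part of $I$ to the right of $v$. Recursively, regard $I_h$ as served by $v+h$ in $m-h$ steps. Let $I_{h+1}$ be the part of the cell of $v+h+1$ that lies to the right of $v+h+1$. Each non-empty $I_h$ starts next to its server.

Write the size of $I_h$ as $1-z_h$. The slack of $I_0$ is at least $z_1/\mu-O(\eta)$. If $v+h$ has a left shortcut, then (6) gives $z_h\ge\sigma/\mu-O(\eta)$. We claim that, for every $h\ge1$ below that index,
$$z_h\ge\min\{c,\ 2z_{h+1}/\mu\}-O(\eta). \tag{8}$$

If $v+h$ has no right shortcut, then $I_h$ has size at most $1/\mu+O(\eta)$, and (8) holds. Otherwise, let $w$ be the end of its shortest right shortcut.

If $w\notin I_h$, then $|I_h|\le2|I_{h+1}|+C$. The size of $I_h$ is at most $2/\mu+O(\eta)$, and again (8) holds.

If $w\in I_h$, the cells of $v+h+1$ and $w$ meet at their midpoint. So the left part of the cell of $w$ has exactly $|I_{h+1}|$ points. There are two possibilities.

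- If $w$ has fewer than $k$ left shortcuts, then (6), applied at $w$, gives $z_{h+1}\ge\sigma/\mu-O(\eta)$. It follows that $z_h\ge\sigma/\mu^2-O(\eta)$.
- Otherwise $w$ has no right shortcut, so the right part of its cell has size at most $1/\mu+O(\eta)$. The size of $I_h$ is then at most
$$\frac{2(1-z_{h+1})+1/\mu+(k-1)\sigma}{\mu}+O(\eta)=1-\frac{2z_{h+1}}\mu+O(\eta).$$

This proves (8). Since $2/\mu<0.9$, the errors form a convergent geometric series. Therefore $z_1\ge c(2/\mu)^p-O(\eta)\ge c\theta-O(\eta)$. ∎

*Lower bound in Theorem 1.* Suppose every pair has a greedy route of at most $T$ steps. We may assume $T\le2\log_\lambda n$.

Let $W$ be least such that every sprint of $W$ steps has extent greater than $2D$. Some sprint of $W-1$ steps has extent at most $2D$. Say it runs rightward from $u$ to $u'$; the leftward case is the same.

Let $I=\{u+2D+1,\dots,u+3D\}$. Every greedy route from $u$ to a point of $I$ begins with this sprint. Hence $W\le T+1$, and $u'$ reaches each point of $I$ in $T-W+1$ steps. Put
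$$p=\Big\lceil\frac{W}{\gamma\ln(\lambda/2)}\Big\rceil,\qquad q=\Big\lceil\frac{W}{\gamma\ln\lambda}\Big\rceil .$$
Then $p+q\ge W$, $p\le D$ and $\theta\ge ce^{-W/\gamma}$.

If some $v$ violated both (A) and (B), the left sprint of $p+q$ steps from $v+p$ would have extent at most $p+D\le2D$. This contradicts the definition of $W$, so Proposition 9 applies.

Let $X_m$ be the largest number of points in a subinterval of $I$ whose points all have greedy routes of at most $m$ steps from one common vertex. Split such a subinterval into cells. Out-neighbours inside $I$ serve their cells. At most two out-neighbours outside $I$ have non-empty cells. Thus
$$X_m\le2X_{m-1}+C\mu^m ,$$
and so $X_m\le C\mu^m$. It follows that $D\le C\mu^{T-W+1}$, which gives
$$T\ge\log_\lambda n+W+ce^{-W/\gamma}\ln n-C .$$
Minimizing over $W$ gives $T\ge\log_\lambda n+\gamma\ln\ln n-C$. ∎

*Lower bound in Theorem 2.* We may assume that $n$ is large and $A\le\sqrt{\ln n}$. Choose an integer $p\le2A+C$ with $p>(1+\varepsilon)\log_\lambda p+A$.

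Condition (B) holds at every $v$, since otherwise the greedy route from $v+p$ to $v$ would take $p$ steps. Apply Proposition 9 with $q=p$, so that $\theta=\lambda^{-p}$.

Each vertex serves $D$ points in $(1+\varepsilon)\log_\lambda D+A$ steps. Comparing this with the proposition and taking logarithms gives
$$\lambda^{-p}\le C\Big(\varepsilon+\frac{A+1}{\ln n}\Big).$$
Hence $p\ge c\ln\min\{1/\varepsilon,\ln n\}-C$, and the bound on $A$ follows. ∎

## 5 Conclusion

On a ring with suitably arranged length scales, greedy routing matches the counting bound to first order. The second-order term measures how long a route may need to escape from a badly placed start. It may walk back along $p$ vertices and then follow an outermost branch for $q$ steps. Imposing these limits costs fractions of order $(2/\lambda)^p$ and $\lambda^{-q}$ of the growth rate, which gives the two summands of $\gamma$. The factor $2$ arises because greedy decisions are made at midpoints.

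A gap of $O(\ln\ln\ln n)$ remains in Theorem 1. Our in-degrees are polylogarithmic, whereas Papillon's are bounded.

The lower bounds concern networks that contain both ring edges at every vertex. These are exactly the networks in which every greedy step decreases the distance, and for them Theorem 1 solves the extremal problem of [9] to second order. The model of [9] also allows steps that increase the distance. Our upper bounds apply there as well, but there we have only the counting lower bound $\log_\Delta n-O(1)$, where $\Delta=k+2=\lambda+2/(\lambda+1)$.

## 6 Methods

All results are proved, and no simulations are used. The constructions are deterministic. The constant $C_1$ is fixed in Section 7.2, then $\kappa$ in Lemma 5, then $K$ in (2) and Section 7.2, and finally $C_0$ in Lemma 3. None of them depends on $n$, $\eta$ or $S$.

## 7 Appendix

### 7.1 The tree of scales

We use the standard weight-balancing method for search trees [10]. Give $j$ the weight $(1+\min\{j,J-j\})^{-2}$. The total weight is less than $4$. The root has the interval $[0,J]$.

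The *mass* of a node $j$ is the weight of $(j,\bar j]$. If $\bar j>j$, let $i$ be least such that $(j,i]$ carries at least half of this mass. Make $i$ a child of $j$, with interval $[i,\bar j]$. If $i>j+1$, also make $j+1$ a child, with interval $[j+1,i-1]$.

Each child has at most half the mass of its parent. A node at depth $h\ge1$ has weight at most the mass of its parent, and hence at most $4\cdot2^{1-h}$. This gives (4).

### 7.2 Assigning the sites

Replacing $a,b$ by $\min\{a,m\},\min\{b,m\}$ changes nothing in the structure of the arm $(m,a,b)$. So there are at most $(m+2)^2$ kinds of arm at level $m$.

Give station $j$ the number $2j+1$. Give the required kinds of block the even numbers, in order of level. A block used by a head of level $m$ then has number at most $C(m+2)^5$.

Number the sites consecutively. Assign to kind $i$ one residue class modulo the power of two in $[2i^2,4i^2)$. Since $\sum_i1/(2i^2)<1$, Kraft's inequality allows these classes to be chosen disjoint. Each unassigned site hosts two adjacent gates.

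Provided the modulus is at most the number of sites, every point is within $Ci^2S$ of a site of kind $i$. Choose $C_1$ so that $Ci^2\le e_m$ for the blocks used at level $m$. Choose $K$ so that $Ci^2\le r_j/10$ for station $j$. Both $e_m$ and $r_j$ are at most $n/(8S)$, so the proviso holds.

Send each shortcut to the site of the required kind nearest to its intended position. For root stations the error is at most $CS$. Send each abort to the nearest gate centre.

### 7.3 Proof of Lemma 8

Identify each gap with an arc of $H$ and copy the shortcuts of that arc. Redirect any shortcut that leaves the arc to the bounding gate end on the side where it leaves.

Suppose $t$ is in the gap. Redirection can only bring the end of a shortcut closer to $t$. So each greedy step that stays in the gap is also greedy in $H$. This gives the bound on $L$.

Suppose $t$ is outside the gap. On the gap together with its two bounding ends, $d(\cdot,t)$ is either monotone or has a single interior maximum.

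In the monotone case, the route always takes the farthest out-neighbour in one direction. Until it leaves the gap, it agrees with the route in $H$ to the vertex $\lceil N/4\rceil$ beyond the corresponding end. The whole gap is more than $N/8$ from that vertex, so the route leaves within $\tau$ steps.

In the other case, choose the vertex $t'$ of $H$ antipodal to the maximum. It exists because $N\equiv n\pmod2$. On the gap and its ends, the distances to $t$ and to $t'$ differ by a constant. The route is therefore greedy for $t'$ in $H$ until it leaves the gap or meets a vertex with a redirected shortcut. This happens within $\tau$ steps.

After one further step, the route is at least as close to $t$ as one of the two ends. If it is still in the gap, it lies on the other side of the maximum from that end, and it cannot cross back. The monotone case then applies. Hence $E\le2\tau+C$. ∎
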